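# Creating exact Laughlin and Moore-Read states in polynomial time using light-assisted insertion of angular momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ trapped bosons with two-body contact interactions, driven by Raman beams carrying orbital angular momentum. We prove that the Raman detuning alone steers a condensate at rest exactly into any lowest-Landau-level state allowed by angular momentum conservation, for every atom number and spin. Using recent bounds on spectral gaps, we then show that the Laughlin and Moore-Read wavefunctions can be prepared with error $\eta$ in a time polynomial in $N$ and $1/\eta$. This requires a strong Raman coupling, and either a spin of order $N$ or one additional radio-frequency field. With this field, spin-1/2 atoms suffice. No three-body force is needed, and the pulse sequences tolerate an unknown trap ellipticity larger than the interaction energy.

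## I. Introduction

Atomic gases in artificial magnetic fields give access to fractional quantum Hall physics with control over individual particles [1]. Two central targets are the Laughlin state [2] and the Moore-Read state [3], whose quasiholes are non-abelian. Experiments have reached these regimes with two and three atoms [4–6]. Going further raises the question of how the preparation time grows with the atom number $N$.

Zhang, Beugnon and Nascimbene proposed to insert angular momentum with Laguerre-Gauss Raman beams, using the detuning as the control parameter [7]. They numerically obtained Laughlin states for $N\le4$ and Moore-Read-like states for $N\le6$, and asked how the quantum speed limit behaves at larger $N$. Their scheme needs a spin proportional to $N$ and an ellipticity well below the interaction energy. It also does not produce the exact Moore-Read state, whose parent Hamiltonian is a three-body interaction. Other proposals grow the Laughlin state particle by particle [8,9] or pump it from a condensate [10], the latter being simulated up to $N=8$. Circuits for quantum processors have also been designed [11]. To our knowledge, none of these works bounds the preparation time of the planar wavefunctions for all $N$. Meanwhile, the parent Hamiltonians have been proved to be gapped, first for fermions [12] and then for bosons [13]. A gap at the target does not by itself provide a way to reach it.

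Here, we show that the quantum speed limit of Ref. [7] is finite for every $N$, and we construct polynomial-time sequences for the exact Laughlin and Moore-Read states. We borrow product formulas [14], coherent averaging [15], the idea of sequential growth [8,9] and the gaps of Ref. [13]. Related universality theorems exist for lattice bosons [16]. The new steps are the controllability proof, the synthesis of three-body Hamiltonians from collisions that are never switched off, and a lower bound on the matrix elements that govern the growth.

## II. Description of the scheme

We use the resonant model of Ref. [7], with $\hbar=1$ and energies in units of the trap frequency. An atom of spin $F$ has $j$ right-handed and $k$ left-handed quanta of motion. We write its spin projection as $F-s$, with $0\le s\le2F$. The Hamiltonian is

$$H(t)=\delta(t)F_z+\frac{\Omega}{2}(A+A^\dagger)+H_{\rm int},\qquad H_{\rm int}=gV+\epsilon E. \tag{1}$$

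Here $F_z=NF-S$ with $S=\sum s$, and $A=\sum F_-a_j^\dagger$, the sums running over atoms. The ellipticity $\epsilon$ multiplies $E=\frac12\sum(a_j^\dagger a_k+a_k^\dagger a_j)$. The couplings $\Omega>0$ and $g=\tilde g/2\pi>0$ are constant in time.

The operator $V$ is the resonant part of the spin-independent contact interaction. It conserves $\sum j$, $\sum k$ and the spin populations, and $\|V\|\le N^2$. In the lowest Landau level (LLL), where $k=0$, it is the sum over pairs of the projector $P$ on zero relative angular momentum:

$$\langle j_1j_2|P|j_3j_4\rangle=\delta_{j_1+j_2,\,j_3+j_4}\sqrt{c(j_1,j_2)c(j_3,j_4)},\qquad c(j,j')=2^{-j-j'}\binom{j+j'}{j}. \tag{2}$$

The initial state $\phi_0$ has all atoms in $j=k=s=0$. Since $\sum(j+k-s)$ is conserved, the dynamics is finite-dimensional. For $\epsilon=0$ it takes place in the space $\mathcal H$ of LLL states with $\sum j=\sum s$.

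With $\Delta=\prod_{i<i'}(z_i-z_{i'})$, the targets are

$$\psi_N=\Delta^2\quad(\kappa=1),\qquad\psi_N=\Delta\,\mathrm{Pf}\frac{1}{z_i-z_{i'}}\quad(\kappa=2,\ N\text{ even}), \tag{3}$$

with all atoms in one spin level. The index $\kappa$ lets us treat both states together. Each carries $p=N/\kappa-1$ units of angular momentum per atom, and Ref. [7] uses $2F=p$.

**Theorem 1.** Let $N\ge2$, $F\ge1/2$ and $\epsilon=0$, and fix any $\Omega,g,\delta_0>0$. There is a finite time within which every state of $\mathcal H$ can be reached exactly from $\phi_0$, up to a phase, by switching $\delta$ between $\pm\delta_0$.

For $2F=p$ this covers both states (3), at the parameters of Ref. [7].

**Theorem 2.** Assume one of the following:

- (i) $F\ge p+7/2$, and $\delta(t)$ is the only control;
- (ii) $F\ge1/2$ is arbitrary, and a radio-frequency term $\Omega'(t)F_x$ is added to (1).

There is a polynomial $\mathcal P=\mathcal P(N,F,1/\eta,\epsilon_0/g)$ with the following property. For any $\Omega\ge g\mathcal P$, a piecewise constant waveform of duration at most $\mathcal P/g$ takes $\phi_0$ to a state whose squared overlap with the normalized target (3) is at least $1-\eta$. The same waveform works for all $|\epsilon|\le\epsilon_0$. Its number of steps and its amplitude in units of $g$ are polynomial in the same variables and $\Omega/g$.

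## III. Single-atom operations

We build the sequences in layers. From now on, "polynomial" means bounded by a universal polynomial in $N$, $F$ and $\epsilon_0/g$.

Fix a set of elementary operations. A Hermitian operator $O$ of polynomial norm is *accessible* if $e^{-itO}$ can be produced within any error $\eta$, up to a phase, with a number of steps and a duration that are polynomial also in $|t|$ and $1/\eta$. It is *forward accessible* if this holds for $t\ge0$. A non-Hermitian operator is accessible if its Hermitian and anti-Hermitian parts are. Four standard rules preserve accessibility [14,15].

1. *Sums* of polynomially many terms with polynomial coefficients, by the Trotter formula.
2. *Commutators*, since $e^{-i\tau O}e^{-i\tau O'}e^{i\tau O}e^{i\tau O'}=e^{-\tau^2[O,O']}+O(\tau^3)$.
3. *Conjugation* by a product of polynomially many evolutions under accessible operators, each of polynomial duration.
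4. *Filters.* Let $G$ be accessible with integer spectrum. The component $O_\nu$ of $O$ at frequency $\nu$, which obeys $[G,O_\nu]=\nu O_\nu$, is

$$O_\nu=\frac1L\sum_{l=0}^{L-1}e^{-2\pi il\nu/L}\,e^{2\pi ilG/L}\,O\,e^{-2\pi ilG/L},\qquad L>4\|G\|. \tag{4}$$

Positive sums, conjugations and zero-frequency filters also preserve forward accessibility. We nest the rules only a bounded number of times, so all costs remain polynomial. The rules also never leave the complex Lie algebra generated by their inputs.

The Raman coupling conserves $K=j-s$ for each atom. We call the modes $(j,s)$ with a given $K$ a *ladder*. It has levels $\max(0,-K)\le s\le2F$, and only $-2F\le K\le2F(N-1)$ occurs. The link $s\to s+1$ appears in $A$ with squared amplitude

$$w(K,s)=(K+s+1)(s+1)(2F-s), \tag{5}$$

which vanishes just beyond both ends of the ladder. A *ladder operator* is a one-body operator that conserves $K$, does not act on $k$, and is traceless in each ladder.

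**Lemma 1.** With the elementary operations $e^{-i\theta S}$ and $e^{-it(A+A^\dagger)}$, $t\ge0$, every ladder operator with polynomial coefficients is accessible. It belongs to the Lie algebra generated by $S$ and $A+A^\dagger$.

The algebraic statement belongs to the control theory of Jaynes-Cummings and Tavis-Cummings models [17]. We give a proof because we need the cost.

*Proof.* Conjugation by $e^{i\pi S}$ reverses $A+A^\dagger$, and a filter by $S$ gives $A$. Under the diagonal operator $[A^\dagger,A]$, the link $(K,s)$ has frequency

$$w(K,s+1)-2w(K,s)+w(K,s-1)=4F-4-2(K+3s).$$

A filter therefore gives the part $A_u$ of $A$ with $K+3s=u$. Its links lie in distinct ladders. Hence $C_u=[A_u^\dagger,A_u]$ is the sum over these links of $w(K,s)$ times the population of level $s$ minus that of level $s+1$.

Under $C_{u-3}$, $C_u$ and $C_{u+3}$, a link of $A_u$ has the frequencies $w(K,s-1)$, $-2w(K,s)$ and $w(K,s+1)$. These values determine the cubic $t\mapsto w(K,s+t)$, whose leading coefficient is $-1$. Its only positive root is $2F-s$, so they determine the link. Three filters thus isolate any single link.

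Commutators of links with their adjoints give the diagonal ladder operators. Conjugations by products of link swaps give the remaining off-diagonal ones. ∎

## IV. Exact preparation of arbitrary states

We now prove Theorem 1. Let $\mathfrak g$ be the complex Lie algebra generated on $\mathcal H$ by $S$ and $\frac\Omega2(A+A^\dagger)+gV$. It is closed under adjoints. Filtering by $S$ shows that it contains $A$, $A^\dagger$ and $V$ separately. By Lemma 1 it contains all ladder operators. We write $b_\mu$ and $n_\mu$ for the annihilation and number operators of a mode $\mu=(j,s)$.

*Diagonal interaction.* Take the component of $V$ that commutes with all diagonal ladder operators. Each of its monomials changes all occupations in ladder $K$ by the same integer $u_K$. Spin conservation gives $\sum_{K\ge-s}u_K=0$ for $0\le s\le2F$. Hence $u_K=0$ for $K<0$, and $\sum_Ku_K=0$. Conservation of $\sum j$ then gives $\sum_KKu_K=0$.

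A nonzero solution has at least three nonzero entries, so it changes at least six occupations. This is impossible for a two-body monomial. Therefore $\mathfrak g$ contains the diagonal part of $V$,

$$D=\frac12\sum_\mu h_{\mu\mu}n_\mu(n_\mu-1)+\sum_{\mu<\mu'}h_{\mu\mu'}n_\mu n_{\mu'}. \tag{6}$$

Here $h_{\mu\mu'}=2c(j,j')$ if $s=s'$ and $j\ne j'$, and $h_{\mu\mu'}=c(j,j')$ otherwise.

*An isolated transition.* Let $T=b^\dagger_{(1,1)}b_{(0,0)}$, and let $\phi_1$ be the normalized state $T\phi_0$. Acting on a Fock state, $T$ has a frequency under $D$ equal to a constant plus $\sum_\mu y_\mu n_\mu$, where $y_\mu=h_{(1,1)\mu}-h_{(0,0)\mu}$. Using $c(0,j)=2^{-j}$ and $c(1,j)=(j+1)2^{-j-1}$, we find:

- $y_\mu=-1/2$ for $\mu=(0,0)$, $(1,0)$, and $(0,s)$ with $s\ge2$;
- $y_\mu=0$ for the other modes with $j\le1$;
- $y_\mu\ge(j-3)2^{-j-1}\ge-1/8$ for $j\ge2$, with $y_{(2,1)}=1/2$.

Let $D'\in\mathfrak g$ be the conjugate of $D$ by the swap of $(1,0)$ and $(2,1)$, which share a ladder. Under $D+D'$, each coefficient is at least $-1$, with equality only for modes with $j=0$. The only state of $\mathcal H$ with all atoms in $j=0$ is $\phi_0$. The transition $\phi_0\to\phi_1$ is thus alone at the lowest frequency. A polynomial in the map $[D+D',\cdot\,]$ isolates it, so $|\phi_1\rangle\langle\phi_0|\in\mathfrak g$.

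*Irreducibility.* The states with given ladder populations form a tensor product of symmetric powers, which is irreducible under the ladder operators. Different populations give inequivalent representations. (The population of the one-level ladder $K=-2F$ is fixed by the others.) An invariant subspace is therefore a sum of such sectors.

Since $\sum K=0$, every sector except that of $\phi_0$ has two atoms with $K<0<K'$. Placing them in $s=2F$, we see that $V$ moves them to $K+1$ and $K'-1$. No cancellation occurs, because all Fock matrix elements of $V$ are nonnegative. This move lowers $\sum K^2$, so every sector is connected to that of $\phi_0$. Thus $\mathfrak g$ acts irreducibly.

*All transitions.* Let $\mathcal W$ be the space of vectors $v\perp\phi_0$ with $|v\rangle\langle\phi_0|\in\mathfrak g$. It contains $\phi_1$. Each of the operators

$$S,\qquad V,\qquad A,\qquad A^\dagger-\sqrt{2FN}\,|\phi_0\rangle\langle\phi_1|$$

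lies in $\mathfrak g$ and has $\langle\phi_0|$ as a left eigenvector. Commuting it with $|v\rangle\langle\phi_0|$ shows that it preserves $\mathcal W$. Hence $\mathcal W\oplus\mathbb C\phi_0$ is invariant under $S$, $V$, $A$ and $A^\dagger$, and it must equal $\mathcal H$. Adjoints and commutators of the operators $|v\rangle\langle\phi_0|$ then give all traceless operators.

A control system whose generators span the Lie algebra of a compact connected group reaches the whole group in bounded time, with two-valued controls [18]. This proves Theorem 1. ∎

## V. Engineered interactions

We turn to case (i) of Theorem 2. In this second layer, the elementary operations are instantaneous evolutions under ladder operators, and free evolutions $e^{-itH_{\rm int}}$ with $t\ge0$. Time is measured in units of $1/g$. Appendix A converts these operations into a detuning waveform.

The main obstacle is that collisions cannot be switched off or reversed. We overcome it by storing all atoms in six orbitals and letting the spin carry the information. Set $Q=p+1$, and define the *code modes* by

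$$k=0,\qquad Q\le j\le Q+5,\qquad|K|\le Q. \tag{7}$$

They have $0\le s\le2p+7\le2F$. Each of these ladders contains six code modes and at least one spare level. We name the six modes $f_K$ (fluid), $r_K$ (reservoir), and $e_{1,K},e_{2,K},e_{3,K},x_K$ (auxiliary).

Let $\mathcal C$ be the space of states with all atoms in code modes and $\sum K=0$. An operator preserving $\mathcal C$ is *accessible on* $\mathcal C$ if the definition of Sec. III holds for initial states in $\mathcal C$. The four rules still apply. All one-body operators connecting code modes of the same ladder, including each $n_\mu$, are accessible on $\mathcal C$, because the trace can be assigned to an empty spare level.

*Confinement to the code.* Let $G$ be the diagonal ladder operator that gives weight $B+j$ to each code mode, with $B>N(Q+5)$ an integer. One spare level per code ladder gets a negative weight, and all other modes get zero.

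Any process that takes an atom out of the code lowers $G$. So does $E$ acting on $\mathcal C$, since it lowers one $j$. Collisions within $\mathcal C$ conserve $G$. The zero-frequency component of $H_{\rm int}$ therefore preserves $\mathcal C$ and equals $gV_{\mathcal C}$ there, where $V_{\mathcal C}$ is the compression of $V$. Thus $V_{\mathcal C}$ is forward accessible on $\mathcal C$.

*Reversal of collisions.* By Eq. (2), every $c(j,j')$ with $Q\le j,j'\le Q+5$ is a positive integer multiple of

$$c_*=\frac{c(Q,Q)}{2^{10}[(Q+1)\cdots(Q+5)]^2}. \tag{8}$$

Since $c(Q,Q)\ge1/(2Q+1)$, the number $1/c_*$ is polynomial.

Number the code modes $\mu=1,\dots,m$, and let $G'=\sum_\mu[\mu+(2m+1)\mu^2]n_\mu$. The sum of two such weights determines the pair of modes. The zero-frequency component of $V_{\mathcal C}$ under $G'$ is therefore the diagonal operator (6), which is thus forward accessible on $\mathcal C$. There, $D/c_*$ has integer spectrum, so $e^{-itD}$ has the polynomial period $2\pi/c_*$. Hence $-D$ is forward accessible as well. Equation (4) now gives

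$$-V_{\mathcal C}=-LD+\sum_{l=1}^{L-1}e^{2\pi ilG'/L}\,V_{\mathcal C}\,e^{-2\pi ilG'/L}, \tag{9}$$

so $V_{\mathcal C}$ is accessible with both signs.

*Pair hops.* A *hop* is a monomial in four distinct code modes that moves one atom from ladder $K$ to $K+1$, and another from $K'$ to $K'-1$. For any admissible $K$ and $K'$, the operator $V_{\mathcal C}$ contains the hop with orbitals $(Q,Q+3)\to(Q+1,Q+2)$ and unchanged spins. Its coefficient is at least $c_*$. Filters by its four occupation numbers isolate it. Permutations of code modes within each ladder then give all hops.

Let $\mathcal C_0\subset\mathcal C$ be the subspace in which the auxiliary modes are empty.

**Lemma 2.** Every normal-ordered one-, two- or three-body monomial in the modes $f_K,r_K$ with $|K|\le p$ that conserves $N$ and $\sum K$ is accessible on $\mathcal C_0$.

*Proof.* One-body monomials have already been obtained. For the others, we move the atoms into auxiliary modes, transport them, and put them back.

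Let $\mu_1,\mu_2,\mu_3$ be fluid or reservoir modes in the ladders $K_1,K_2,K_3$. The operator

$$R_{\mu_1\mu_2}=e^\dagger_{1,K_1+1}e^\dagger_{2,K_2-1}b_{\mu_1}b_{\mu_2}$$

is a hop if $\mu_1\ne\mu_2$. The case of equal modes follows from $[b_\mu b_{\mu'},b^\dagger_{\mu'}b_\mu]=b_\mu^2$, with $\mu'$ the other fluid or reservoir mode of that ladder. The same holds with $x$ in place of $e_2$. A further commutator gives

$$R_{\mu_1\mu_2\mu_3}=\big[e^\dagger_{2,K_2}e^\dagger_{3,K_3-1}x_{K_2-1}b_{\mu_3},\ e^\dagger_{1,K_1+1}x^\dagger_{K_2-1}b_{\mu_1}b_{\mu_2}\big]=e^\dagger_{1,K_1+1}e^\dagger_{2,K_2}e^\dagger_{3,K_3-1}b_{\mu_1}b_{\mu_2}b_{\mu_3}.$$

Consider a monomial that annihilates the list of modes $\boldsymbol\mu$ and creates the list $\boldsymbol\mu'$. The auxiliary atoms created by $R_{\boldsymbol\mu}$ and by $R_{\boldsymbol\mu'}$ have the same total $K$. The first configuration can be turned into the second by $O(Q)$ unit transfers, each from an atom whose $K$ is too large to one whose $K$ is too small.

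Each transfer is performed exactly by $\exp[\frac\pi2(h-h^\dagger)]$, where $h=e^\dagger_{i,K+1}e^\dagger_{i',K'-1}e_{i,K}e_{i',K'}$ is a hop and $i\ne i'$. The product $U$ of these gates acts as the identity on $\mathcal C_0$ and conserves the number of auxiliary atoms. Since $R^\dagger_{\boldsymbol\mu'}$ annihilates $\mathcal C_0$, we obtain on $\mathcal C_0$

$$\big[R_{\boldsymbol\mu'}^\dagger,\ UR_{\boldsymbol\mu}U^\dagger\big]=R^\dagger_{\boldsymbol\mu'}UR_{\boldsymbol\mu}=\prod_ib^\dagger_{\mu'_i}\prod_ib_{\mu_i}. \tag{10}$$

This commutator is accessible. It conserves the number of auxiliary atoms, so both it and its adjoint preserve $\mathcal C_0$. ∎

## VI. Laughlin and Moore-Read states

We identify the mode $f_K$ with the LLL orbital $\lambda=K+p$, so that $0\le\lambda\le2p$. Let $W$ be the sum, over all groups of $\kappa+1$ fluid atoms, of the projector on zero relative angular momentum, compressed to these orbitals. It is accessible by Lemma 2.

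We use two known facts about the uncompressed operators on the plane.

- For $n$ a multiple of $\kappa$, the state $\psi_n$ is the only zero mode with $n$ atoms and angular momentum $L_n=n^2/\kappa-n$ [1,19].
- The nonzero spectrum is bounded below uniformly in $n$. Seidel and Tang [13] obtain $2/15$ for $\kappa=2$, by a computer-assisted proof. Their Eqs. (16), (24) and (29) give $3/250$ for $\kappa=1$.

The highest orbital occupied in $\psi_n$ is $\lambda_n=2n/\kappa-2\le2p$. Both facts therefore survive the compression in the sectors $(n,L_n)$, with a gap of at least $\gamma=3/250$.

*Blockaded pulses.* Let $H_0\ge0$ have kernel projector $\Pi$ and a gap of at least $\gamma$. Let $X$ be Hermitian and $\zeta>0$. With $Y=H_0^{-1}(1-\Pi)X\Pi$, one has

$$(H_0+\zeta X)(\Pi-\zeta Y)-(\Pi-\zeta Y)\,\zeta\Pi X\Pi=\zeta^2(Y\Pi X\Pi-XY).$$

Integrating in time gives the standard Zeno estimate (see, e.g., Ref. [20])

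$$\big\|\big(e^{-it(H_0+\zeta X)}-e^{-it\zeta\Pi X\Pi}\big)\Pi\big\|\le\frac{2\zeta\|X\|}{\gamma}+\frac{2t\zeta^2\|X\|^2}{\gamma}. \tag{11}$$

Suppose the kernel is spanned by two states, and $\Pi X\Pi$ has only an off-diagonal element, of modulus $\theta$. A pulse of duration $\pi/(2\zeta\theta)$ then exchanges the two states, with error at most $\zeta\|X\|(2+\pi\|X\|/\theta)/\gamma$. If $H_0$ and $X$ are accessible and $1/\theta$ is polynomial, the transfer takes polynomial time.

*Loading the reservoir.* A ladder rotation moves the condensate into $r_0$. For each positive $K\in\{p,p-2,\dots\}$ and each $l=0,\dots,\kappa-1$, we apply a blockaded pulse with

$$H_0=(n_{r_K}-l)(n_{r_K}-l-1),\qquad X=r_K^\dagger r_{-K}^\dagger r_0^2+{\rm h.c.}$$

The invariant subspace is a chain of Fock states labelled by $n_{r_K}$. The gap is at least 2, and $\theta\ge1$. Each pulse transfers one pair. We end with $\kappa$ atoms in each of the modes $r_{-p},r_{-p+2},\dots,r_p$.

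*Growing the fluid.* For $n=\kappa,2\kappa,\dots,N$ in turn, we set $K=\lambda_n-p$ and apply a blockaded pulse with

$$H_0=W+n_{r_K}(n_{r_K}-\kappa),\qquad X=(f_K^\dagger)^\kappa r_K^\kappa+{\rm h.c.} \tag{12}$$

Before the pulse, the fluid is in $\psi_{n-\kappa}$ (the vacuum at the first step). During the pulse, $n_{r_K}$ remains a multiple of $\kappa$, and there are three cases.

- If $n_{r_K}=\kappa$, the fluid is in the sector $(n-\kappa,L_{n-\kappa})$.
- If $n_{r_K}=0$, it is in the sector $(n,L_n)$, because $L_n-L_{n-\kappa}=\kappa\lambda_n$.
- If $n_{r_K}\ge2\kappa$, the energy is at least 2.

The kernel is thus spanned by the initial state and by $\psi_n$ with $r_K$ empty, and the gap is at least $\gamma$.

It remains to bound the matrix element. For the Laughlin state, an analogous Franck-Condon factor was extrapolated numerically in Ref. [8]. Appendix B proves the following estimate.

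**Lemma 3.** There is a constant $C$ such that, for $\kappa=1,2$ and all $n\ge2$ divisible by $\kappa$, the pulse (12) has $\theta\ge n^{-C}$.

For $n=\kappa=1$ one has $\theta=1$. There are $O(N)$ pulses in total, and we give each an error $O(\eta/N)$. The fluid then ends in $\psi_N$ after a polynomial time.

A last ladder rotation sends each $f_K$ to the physical mode $(j,s)=(K+p,p)$, with no relative phases. This produces the state (3) and proves case (i) of Theorem 2. ∎

## VII. Atoms of small spin

Tying each unit of angular momentum to a spin flip limits the size of the cluster, as emphasized in Ref. [10]. A radio-frequency field removes this limit, since it flips the spin without changing $j$. Combining carrier and sideband pulses in this way goes back to Law and Eberly [21]. We now prove case (ii), adding $e^{-itF_x}$ to the elementary operations of the first layer.

A filter by $S$ gives $F_-$ from $F_x$. Under the ladder operator $n_{(j,s)}-n_{(j+1,s+1)}$, exactly two links of $F_-$ have frequency $-1$. They are $(j,s)\to(j,s+1)$ and $(j+1,s)\to(j+1,s+1)$. Under $n_{(j+1,s)}-n_{(j+2,s+1)}$, their frequencies are $0$ and $-1$. Each radio-frequency link is therefore accessible.

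Together with the Raman links, these connect all modes. As in Lemma 1, all traceless one-body operators on the modes with polynomially bounded $j$ become accessible. They replace the ladder operators in the second layer.

Choose a prime $d$ between $6(2Q+1)$ and $12(2Q+1)$. Take the code modes to be $(j,0)$ with $j<d$ and $k=0$, and let $\mathcal C$ contain all $N$-atom states in these modes. The confinement argument of Sec. V applies with $B>Nd$ and the spare level $(0,1)$. So $V_{\mathcal C}$ is again forward accessible.

The Clifford group in dimension $d$ is a unitary 2-design with fewer than $d^5$ elements modulo phases [22]. Each element is a product of $O(d^2)$ two-mode rotations and phases. Averaging the bosonic two-body operator $V_{\mathcal C}$ over this group gives a constant. Up to a constant, $-V_{\mathcal C}$ is thus the sum of its conjugates by the nontrivial elements, and $V_{\mathcal C}$ is accessible.

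Filters isolate the collision $(0,3)\to(1,2)$ between orbitals. Permutations then give every two-body monomial in four distinct code modes. We assign the names $f_K,r_K,e_{i,K},x_K$ to any $6(2Q+1)$ code modes, so that all hops are accessible. Lemma 2 and Sec. VI now apply unchanged, except that the last rotation sends $f_K$ to $(K+p,0)$. ∎

## VIII. Trap ellipticity effects

For three atoms, Ref. [7] found that a 90% overlap with the Laughlin state requires $\epsilon<0.07\,g$. In our sequences, the first filter of Sec. V removes $E$ without using the value of $\epsilon$. The ellipticity enters only the error bounds, through the norm of $H_{\rm int}$. Any ratio $\epsilon_0/g$ is therefore tolerated, at polynomial cost.

This statement concerns the resonant model (1), which assumes that $\Omega$ and $|\delta|$ are small compared with the trap frequency. Since Theorem 2 requires $\Omega\gg g,\epsilon_0$, the ellipticity must still be small in absolute terms. What disappears is the condition $\epsilon\ll g$.

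## IX. Conclusion

We have shown that Raman insertion of angular momentum gives complete control of an interacting cluster. It also prepares the exact Laughlin and Moore-Read states in polynomial time with two-body collisions only.

Theorem 2 is a scaling result rather than a practical pulse design. Its polynomials have high degree, and the pulse lengths involve matrix elements that we bound but do not compute. For the precise setting of Ref. [7], with $2F=p$, $\Omega=g$ and the detuning alone, we have proved that the minimal time is finite, but not that it is polynomial. Settling this case, lowering the exponents, and treating the higher Read-Rezayi states remain open problems.

## Appendix A: Details on the waveforms

Fix a second-layer sequence. Its number of steps and its free-evolution time in units of $1/g$ are polynomial in $N,F,1/\eta,\epsilon_0/g$, and do not depend on $\Omega$. We realize it in three steps. By Duhamel's formula, neglecting a term $H'$ during a time $\tau$ costs at most $\tau\|H'\|$, and errors add.

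First, we replace each instantaneous one-body gate by its first-layer sequence. The total duration of these sequences is a polynomial divided by $\Omega$. The presence of $H_{\rm int}$ during them causes an error bounded by a polynomial times $g/\Omega$. This fixes the condition $\Omega\ge g\mathcal P$.

Second, we cancel the Raman coupling during the free evolutions. The kick $e^{i\pi S}$ commutes with $H_{\rm int}$ and reverses $A+A^\dagger$. Applying it after each of $2l$ equal intervals, at $\delta=0$, yields $e^{-itH_{\rm int}}$ with error $O(t^2\|H\|^2/l)$.

Third, we produce each kick $e^{-i\theta S}$, and each pulse $e^{-itF_x}$, by a short interval with large $\delta$ or $\Omega'$. The error is proportional to the length of that interval. These last two steps need only numbers of intervals and amplitudes polynomial in the previous variables and $\Omega/g$.

In case (ii) the Hilbert space is infinite, but errors need only be estimated on ideally evolved states. The confinement filter acts within $\sum(j+k)\le Nd$. Free evolutions and kicks conserve $\sum(j+k-s)$. Raman sequences conserve each atom's $K$ and $k$, and radio-frequency pulses conserve its $j$ and $k$. Each construction thus stays in a subspace with polynomially many quanta, where all the norms used are polynomial.

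## Appendix B: Details on the growth amplitude

We prove Lemma 3. Let $q=2/\kappa$ and $\lambda=\lambda_n=qn-2$. Define

$$I=\sum_i|z_i|^2,\qquad Z_n=\int|\psi_n|^2e^{-I}\prod_i\frac{d^2z_i}{\pi},\qquad Z_0=1.$$

The coefficient of $(z_{n-\kappa+1}\cdots z_n)^\lambda$ in $\psi_n$ is $\pm\psi_{n-\kappa}$. For the Pfaffian, only the terms that pair the last two atoms reach this degree. Hence

$$\theta^2=\kappa!\,\frac{n!}{(n-\kappa)!}\,(\lambda!)^\kappa\,\frac{Z_{n-\kappa}}{Z_n}. \tag{B1}$$

It suffices to show that $Z_n\le n^{O(1)}(\lambda!)^\kappa Z_{n-\kappa}$. The idea is that every typical configuration contains a group of $\kappa$ atoms that is cheap to remove.

*Typical configurations.* Use the probability density proportional to $|\psi_n|^2e^{-I}$. By homogeneity, $I$ has a Gamma distribution with mean and variance $L_n+n=qn^2/2$. Chebyshev's inequality gives $I\le qn^2/2+2n$ with probability at least $3/4$.

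Next, expand $\psi_n$ in powers of $u=(z_1-z_2)/\sqrt2$. The law of $|u|^2$ is then a mixture of the densities $t^le^{-t}/l!$, all bounded by 1. So $|z_1-z_2|<1/n$ has probability at most $1/(2n^2)$. By a union bound, all distances are at least $1/n$ with probability at least $3/4$.

Both properties hold on a set $\mathcal G$ of probability at least $1/2$, from which we discard the zeros of $\psi_n$.

*Removing a group.* For a set $\beta$ of $\kappa$ atoms, define

$$\rho_\beta=\frac{|\psi_n(z)|^2}{|\psi_{n-\kappa}(z\setminus\beta)|^2}\exp\Big(-\sum_{i\in\beta}|z_i|^2\Big).$$

We claim that each configuration in $\mathcal G$ has a partition into $n/\kappa$ such sets with

$$\prod_\beta\rho_\beta\le n^{4n}|\Delta|^{4q}e^{-I}. \tag{B2}$$

For $\kappa=1$ the product equals $|\Delta|^8e^{-I}$, which proves the claim.

For $\kappa=2$, let $\Gamma_{ii'}=1/(z_i-z_{i'})$, with zero diagonal. Up to a sign, $(\Gamma^{-1})_{ii'}$ is the Pfaffian with $i,i'$ removed, divided by $\mathrm{Pf}\,\Gamma$. For any pairing, therefore,

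$$\prod_\beta\rho_\beta=\frac{|\Delta|^4e^{-I}}{\prod_{\{i,i'\}}|(z_i-z_{i'})(\Gamma^{-1})_{ii'}|^2}.$$

There are at most $n^{n/2}$ pairings, and $|\Gamma_{ii'}|\le n$ on $\mathcal G$. Hence $|\mathrm{Pf}\,\Gamma^{-1}|=|\mathrm{Pf}\,\Gamma|^{-1}\ge n^{-n}$. Some pairing must then have $\prod|(\Gamma^{-1})_{ii'}|\ge n^{-3n/2}$. Since also $\prod|z_i-z_{i'}|\ge n^{-n/2}$, this pairing satisfies (B2).

*Bounding the product.* Hadamard's inequality for the matrix $z_i^l/\sqrt{q^ll!}$, with $0\le l<n$, gives

$$|\Delta|^2\le e^{I/q}\prod_{l<n}q^ll!.$$

Stirling's formula gives $\ln\prod_{l<n}q^ll!=\frac12n^2\ln(qn)-\frac34n^2+O(n\ln n)$. On $\mathcal G$ we thus have

$$\ln\big(|\Delta|^{4q}e^{-I}\big)\le I+2q\ln\prod_{l<n}q^ll!\le qn^2[\ln(qn)-1]+O(n\ln n)=n\ln\lambda!+O(n\ln n).$$

By (B2), at least one of the $n/\kappa$ sets satisfies $\rho_\beta\le n^{C'}(\lambda!)^\kappa$, with $C'$ a universal constant.

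Finally, we sum over the at most $n^\kappa$ choices of $\beta$. On $\mathcal G$, each removed coordinate lies in the disk $|z|^2\le2n^2$. Integration gives

$$\tfrac12Z_n\le n^\kappa\,(2n^2)^\kappa\,n^{C'}(\lambda!)^\kappa Z_{n-\kappa}.$$

Together with (B1), this proves Lemma 3. ∎
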